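\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\newcommand{\four}{\ensuremath{(\mathrm{iv})}}
\newcommand{\five}{\ensuremath{(\mathrm{v})}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
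\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title{Blow-ups as fine moduli of modules over tilting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: Primary 14D22, 16G20; Secondary 14F08, 14J45, 16E35}

\begin{document}

\begin{abstract}
We study smooth projective varieties that are isomorphic to a fine moduli space of stable modules over the endomorphism algebra of one of their own tilting bundles. Craw--Winn~\cite{CrawWinn} established this property for two non-toric del Pezzo surfaces by computer calculation. We prove that, in every dimension, it is inherited by projective bundles and by blow-ups along centres that have the property. In particular, it holds for all rational surfaces, for the spaces of complete quadrics and for $\overline{M}_{0,n}$. As an application, we show that a smooth Fano threefold has this property if and only if its third Betti number is zero.
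\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A tilting bundle $T$ on a smooth projective variety $X$ identifies the derived category of $X$ with that of the finite dimensional algebra $A=\End(T)$. One would like to recover $X$ from $A$. The fibres of $T$ form a family of $A$-modules, so the natural candidates are the moduli spaces $\M_\theta(A)$ of King~\cite{King} that parametrise $\theta$-semistable modules with the same dimension vector as the fibres. We call the pair $(T,\theta)$ \emph{stable} if every fibre of $T$ is $\theta$-stable. We say that it \emph{reconstructs} $X$ if, in addition, the classifying morphism
\begin{equation}
\label{eqn:classifying}
\varphi\colon X\longrightarrow \M_\theta(A)
\end{equation}
is an isomorphism of schemes. In this case a single bound quiver describes both the variety, as a fine moduli space with tautological bundle $T$, and its derived category.

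The most natural situation is that in which the indecomposable summands of $T$ are globally generated bundles $T_0=\OO_X,T_1,\dots,T_m$ of ranks $1,r_1,\dots,r_m$. The pair $(T,\vartheta)$ is then stable for the \emph{special weight} $\vartheta=(-\sum_i r_i,1,\dots,1)$. We call $X$ \emph{reconstructible} if it is reconstructed by a pair of this kind.

Bergman--Proudfoot~\cite{BergmanProudfoot} showed that, for a stable pair, $\varphi$ is an isomorphism onto a connected component; see also Craw--Ito--Karmazyn~\cite{CIK}. The difficulty is to rule out other components. These parametrise complexes that have the class of a point but are not sheaves, and deformation theory at the points of $X$ does not detect them. Craw--Smith~\cite{CrawSmith} and Craw--Winn~\cite{CrawWinn} realised projective toric varieties and Mori Dream Spaces respectively as entire moduli spaces. They use sufficiently positive collections of line bundles, and these are rarely tilting. For tilting bundles, Craw--Winn excluded further components on blow-ups of $\PP^2$ in four and five points by saturating explicit ideals. Further surfaces with collections of line bundles were treated by Qin--Zhang~\cite{QinZhang}, and contractions with one-dimensional fibres by Karmazyn~\cite{Karmazyn}.

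Much more is known about the existence of tilting bundles. Hille--Perling~\cite{HillePerling} constructed them on all rational surfaces, and Bakhtary~\cite{Bakhtary} recently proved that a blow-up has one if the ambient variety and the centre do. Our first main result shows that the moduli description also survives blowing up (see Section~\ref{sec:proof1}).

\begin{theorem}
\label{thm:1}
Let $Y$ be a smooth projective variety that is reconstructed by a tilting bundle $T_Y$ and a weight $\theta_Y$. Let $f\colon X\to Y$ be either
\begin{enumerate}
\item[\one] the projectivisation of a vector bundle; or
\item[\two] the blow-up along a smooth subvariety $Z$ that carries a tilting bundle $T_Z$ and a weight $\theta_Z$ for which $(T_Z,\theta_Z)$ is stable.
\end{enumerate}
Then $f^*T_Y$ is a summand of a tilting bundle $T$ on $X$ such that $(T,\theta)$ reconstructs $X$ for some weight $\theta$. If $\theta_Y$ is the special weight, then $\theta$ can be taken to be the special weight.
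\end{theorem}

\noindent There is no restriction on the dimension or the normal bundle of $Z$, and $T_Z$ need not be related to $T_Y$. The theorem can therefore be iterated.

\begin{theorem}
\label{thm:2}
The following varieties are reconstructible:
\begin{enumerate}
\item[\one] every smooth projective rational surface;
\item[\two] the moduli space $\overline{M}_{0,n}$ of stable pointed rational curves, for every $n\geq 3$;
\item[\three] the maximal wonderful model of any arrangement of linear subspaces in $\PP^n$;
\item[\four] the space of complete quadrics in $\PP^n$, for every $n$;
\item[\five] a suitable toric resolution of any given complete toric variety.
\end{enumerate}
\end{theorem}

Hu--Keel~\cite{HuKeel} asked whether $\overline{M}_{0,n}$ is a Mori Dream Space, and it is not for $n\geq 10$ \cite{CastravetTevelev,HKL}. Thus reconstruction from a tilting bundle does not depend on finite generation of the Cox ring.

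Our last result settles the three-dimensional analogue of the problem on del Pezzo surfaces considered in \cite{CrawWinn}. The equivalence of \two\ and \three\ is \cite[Theorem~1.2]{Bakhtary}.

\begin{theorem}
\label{thm:3}
For a smooth Fano threefold $X$, the following are equivalent:
\begin{enumerate}
\item[\one] $X$ is reconstructible;
\item[\two] $X$ admits a tilting bundle;
\item[\three] $b_3(X)=0$.
\end{enumerate}
\end{theorem}

The proofs involve no ideals of relations. We observe that a summand which is both a quotient and a subbundle of sums of the other summands has no effect on the moduli space. We then adjust the completion procedure of \cite{Bakhtary} so that every summand coming from beyond the first two components of Orlov's semiorthogonal decomposition is of this kind. The moduli problem for the first two components can be solved one fibre of $f$ at a time.

Our results have two limitations. They concern the tilting bundles that we construct, rather than every tilting bundle on the given variety. Also, the method does not apply to flops, so it does not decide whether every smooth projective toric variety admits a tilting bundle.

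\smallskip

Section~\ref{sec:2} examines how the moduli space changes when a summand is added to a vector bundle. Section~\ref{sec:3} constructs the summands that leave it unchanged. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:4}, and Theorem~\ref{thm:3} in Section~\ref{sec:5}.

\medskip

\noindent\textbf{Conventions.}
We work over $\CC$. Varieties are irreducible, and modules are finite dimensional left modules. Write $D(X)$ for the bounded derived category of coherent sheaves, and $D^{\leq m}$ for the complexes with no cohomology sheaves in degrees greater than $m$. In a semiorthogonal decomposition there are no morphisms from right to left. The fibre of a sheaf $F$ at a closed point is $F|_x=F\otimes\CC(x)$. We write $\add T$ for the class of summands of finite sums of copies of $T$. A vector bundle $T$ is \emph{partial tilting} if $\Ext^{i}(T,T)=0$ for $i>0$, and \emph{tilting} if it also generates $D(X)$ as a thick subcategory. The bundle $\PP(\mathscr{E})$ parametrises rank one quotients of $\mathscr{E}$.

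\section{Vector bundles as families of quiver representations}
\label{sec:2}
In this section we reduce reconstruction to a statement about closed points, and we compare the moduli problem of a vector bundle with that of a summand. Throughout, $X$ is a smooth projective variety.

\subsection{Bound quivers and fine moduli}
Let $T$ be a nonzero vector bundle on $X$ and set $A=\End(T)$. Removing repeated summands from $T$ replaces $A$ by a Morita equivalent algebra, which is the algebra of a bound quiver with one vertex for each indecomposable summand. It is convenient to allow repeated summands. By the \emph{dimension vector} of an $A$-module we therefore mean its class in the Grothendieck group of $A$-modules. All fibres $T|_x$ have the same dimension vector $\alpha$, whose entries are the ranks of the indecomposable summands of $T$.

A \emph{weight} is a homomorphism $\theta$ from this Grothendieck group to $\ZZ$ with $\theta(\alpha)=0$. A nonzero module $M$ with $\theta(M)=0$ is \emph{$\theta$-semistable} if $\theta(M')\geq 0$ for every proper nonzero submodule $M'$, and \emph{$\theta$-stable} if these inequalities are strict. Together with zero, the semistable modules form an abelian category whose simple objects are the stable modules. King~\cite{King} constructed a projective moduli scheme $\M_\theta(A)$ of semistable modules of dimension vector $\alpha$. It is a fine moduli space when $\alpha$ is indivisible and every such module is stable.

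\begin{definition}
The pair $(T,\theta)$ is \emph{stable} if every fibre $T|_x$ is $\theta$-stable. It is \emph{complete} if, in addition, every $\theta$-semistable module of dimension vector $\alpha$ is isomorphic to a fibre of $T$.
\end{definition}

Here $T$ need not be tilting, and distinct points may have isomorphic fibres. Both properties are unaffected by tensoring $T$ with a line bundle. The following is the argument of Bergman--Proudfoot~\cite[Theorem~2.4]{BergmanProudfoot}.

\begin{proposition}
\label{prop:fine}
If $T$ is tilting, then $(T,\theta)$ reconstructs $X$ if and only if it is complete. In this case $\M_\theta(A)$ is a fine moduli space.
\end{proposition}
\begin{proof}
If \eqref{eqn:classifying} is surjective then every semistable module of dimension vector $\alpha$ is S-equivalent, and hence isomorphic, to a stable fibre. Conversely, suppose that $(T,\theta)$ is complete. The summands of $T$ generate $K_0(X)$, so $\alpha$ is indivisible and $\M_\theta(A)$ is fine. The dual of $T$ is tilting, so $\RR\Gamma(T\otimes -)$ is an equivalence from $D(X)$ to the bounded derived category of $A$-modules. It sends $\OO_x$ to $T|_x$. Therefore $\varphi$ is injective on closed points, and its differential
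\[
\Ext^1_X(\OO_x,\OO_x)\longrightarrow\Ext^1_A(T|_x,T|_x)
\]
is bijective. Thus $\varphi$ is a closed immersion, and it is surjective by completeness. Every tangent space of $\M_\theta(A)$ has dimension $\dim X$, so $\M_\theta(A)$ is smooth and $\varphi$ is an isomorphism.
\end{proof}

\subsection{Adding a summand}
Suppose now that $T=T'\oplus V$ with $T'\neq 0$. Let $e\in A$ be the projection onto $T'$, so $A':=eAe=\End(T')$. The functor $M\mapsto eM$ is exact and sends $T|_x$ to $T'|_x$. Craw--Ito--Karmazyn~\cite{CIK} also use this functor and its adjoints to compare moduli spaces.

For an $A$-module $M$, let $u(M)$ be the number of composition factors that are killed by $e$, and let $v(M)$ be the number of the remaining factors. Define $\eta=v(\alpha)u-u(\alpha)v$. Given a weight $\theta'$ for $T'$, define a weight for $T$ by
\begin{equation}
\label{eqn:weight}
\theta(M)=\kappa\,\theta'(eM)+\eta(M),\qquad \kappa:=u(\alpha)v(\alpha)+1.
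\end{equation}

\begin{lemma}
\label{lem:weight}
Let $M$ be an $A$-module of dimension vector $\alpha$.
\begin{enumerate}
\item[\one] If $M$ is $\theta$-semistable, then $eM$ is $\theta'$-semistable.
\item[\two] Suppose that $eM$ is $\theta'$-stable. Then $M$ is $\theta$-stable if $M=AeM$, and otherwise it is not $\theta$-semistable.
\end{enumerate}
\end{lemma}
\begin{proof}
Every submodule $M'\subseteq M$ satisfies $|\eta(M')|<\kappa$. If an $A'$-submodule $N\subseteq eM$ has $\theta'(N)<0$, then $eAN=N$ gives $\theta(AN)<0$. This proves \one.

For \two, let $M'$ be a proper nonzero submodule. If $0\neq eM'\neq eM$, then $\theta'(eM')>0$ and so $\theta(M')>0$. If $eM'=0$, then $\theta(M')=v(\alpha)u(M')>0$. If $eM'=eM$, then $v(M')=v(\alpha)$ and $u(M')<u(\alpha)$, so $\theta(M')<0$. A proper submodule of this last kind exists precisely when $AeM\neq M$.
\end{proof}

\begin{remark}
\label{rem:special}
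\begin{enumerate}
\item Let $e_0$ be the projection onto a summand $\OO_X$ of $T$. Taking $T'=\OO_X$ and $\theta'=0$ in \eqref{eqn:weight} gives the special weight $\vartheta$. A module of dimension vector $\alpha$ is $\vartheta$-semistable if and only if it is $\vartheta$-stable, if and only if it is a quotient of $Ae_0=H^0(T)$. In particular, $(T,\vartheta)$ is stable if and only if $T$ is globally generated.
\item Suppose that $\OO_X$ is a summand of $T'$ and that $\theta'$ is special. The condition $M=Ae_0M$ holds if and only if both $eM=A'e_0M$ and $M=AeM$. By Lemma~\ref{lem:weight}, the weight \eqref{eqn:weight} then has the same stable and semistable modules of dimension vector $\alpha$ as the special weight for $T$.
\end{enumerate}
\end{remark}

For $x\in X$, define the induced module $J_x:=Ae\otimes_{A'}T'|_x$, and let $K_x$ be the kernel of the natural map $J_x\to T|_x$.

\begin{lemma}
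\label{lem:induced}
Suppose that $V$ is a quotient of a bundle in $\add T'$.
\begin{enumerate}
\item[\one] If $(T',\theta')$ is stable, then so is $(T,\theta)$.
\item[\two] If $(T',\theta')$ is complete, then every $\theta$-semistable module of dimension vector $\alpha$ is isomorphic to $J_x/K$ for some $x\in X$, where $eK=0$ and $K$ has the same dimension vector as $K_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis implies that $J_x\to T|_x$ is surjective, so \one\ follows from Lemma~\ref{lem:weight}\two. In \two, Lemma~\ref{lem:weight} shows first that $eM\cong T'|_x$ for some $x$, and then that $M=AeM$. The resulting map $J_x\to M$ is surjective, and it becomes an isomorphism after applying $e$.
\end{proof}

\begin{definition}
A vector bundle $V$ is \emph{redundant over $T'$} if there are morphisms $P_1\to V$ and $V\to P_2$, with $P_1,P_2\in\add T'$, that are respectively surjective and injective on every fibre.
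\end{definition}

\begin{proposition}
\label{prop:redundant}
Let $V$ be redundant over $T'$. If $(T',\theta')$ is stable or complete, then $(T,\theta)$ has the same property.
\end{proposition}
\begin{proof}
Only completeness needs proof. A submodule of $T|_x$ that is killed by $e$ lies in $V|_x$, and it is killed by every morphism $V\to T'$ because such morphisms belong to $eA$. It is therefore zero. Now let $K\subseteq J_x$ be as in Lemma~\ref{lem:induced}\two. Its image in $T|_x$ is killed by $e$, so $K\subseteq K_x$. The dimension vectors agree, hence $K=K_x$.
\end{proof}

\section{Completing a tilting bundle by redundant summands}
\label{sec:3}
We give a criterion for a partial tilting bundle to extend by a redundant summand, and we verify it for projective bundles and blow-ups.

\subsection{A completion criterion}
The construction below is the gluing of silting objects from Aihara--Iyama~\cite{AiharaIyama} and Liu--Vit\'oria--Yang~\cite{LVY}. Bakhtary~\cite[Theorem~3.1]{Bakhtary} showed that it yields a vector bundle when both bounds in the following statement are replaced by zero. We need one spare degree on each side.

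\begin{lemma}
\label{lem:completion}
Let $P$ be a partial tilting bundle that generates an admissible subcategory $\mathcal{P}\subseteq D(X)$. Let $S\in D(X)$ satisfy $\Hom(S,P[i])=0$ for all $i$ and $\Hom(S,S[i])=0$ for $i>0$. Consider the triangle $C\to S\to L$ with $C\in\mathcal{P}$ and $L\in\mathcal{P}^\perp$. Assume that
\begin{enumerate}
\item[\one] every derived fibre of $S$ has cohomology only in degrees $\geq 1$; and
\item[\two] $L\in D^{\leq -1}$.
\end{enumerate}
Then there is a vector bundle $V$, redundant over $P$, such that $P\oplus V$ is partial tilting and generates the same thick subcategory as $P\oplus S$.
\end{lemma}
\begin{proof}
The category $\mathcal{P}$ is the homotopy category of bounded complexes in $\add P$. Represent $C$ by such a complex, and let $C^{\geq 1}\to C\to C^{\leq 0}$ be the triangle of brutal truncations. Define $V$ to be the cone of $C^{\geq 1}\to S$. The octahedral axiom gives triangles
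\begin{equation}
\label{eqn:triangles}
S\longrightarrow V\longrightarrow C^{\geq 1}[1]
\qquad\text{and}\qquad
C^{\leq 0}\longrightarrow V\longrightarrow L.
\end{equation}
The first of these proves the statement on generation.

Take derived fibres at $x\in X$. By \one\ and the first triangle, the fibre of $V$ has no negative cohomology, and its cohomology in degree zero injects into $C^1|_x$. By \two\ and the second triangle, it has no positive cohomology, and $C^0|_x$ surjects onto its cohomology in degree zero. Thus $V$ is a vector bundle, and the maps $C^0\to V\to C^1$ show that it is redundant.

Let $i>0$. The triangles \eqref{eqn:triangles} give
\[
\Hom(V,P[i])\cong\Hom(C^{\geq 1}[1],P[i])=0,\qquad
\Hom(P,V[i])\cong\Hom(P,C^{\leq 0}[i])=0.
\]
The first vanishing implies that $\Hom(V,C^{\leq 0}[i])=0$. Also
\[
\Hom(V,L[i])\cong\Hom(S,L[i])\cong\Hom(S,S[i])=0,
\]
so the second triangle gives $\Hom(V,V[i])=0$.
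\end{proof}

\subsection{Projective bundles and blow-ups}
\label{sec:setup}
Let $Y$ be a smooth projective variety with a tilting bundle $T_Y$, and let $c\geq 2$. We treat two kinds of morphism $f\colon X\to Y$ in parallel.
\begin{enumerate}
\item[(P)] $X=\PP(\mathscr{E})$ for a vector bundle $\mathscr{E}$ of rank $c$, with tautological bundle $\OO(1)$. We set $Z=Y$ and $T_Z=T_Y$, and we define $\Phi_j(G)=f^*G\otimes\OO(j)$.
\item[(B)] $X$ is the blow-up along a smooth subvariety $Z$ of codimension $c$ with a tilting bundle $T_Z$. Write $\iota\colon E\to X$ for the exceptional divisor and $p\colon E\to Z$ for the projection. We set $\OO(1)=\OO_X(-E)$, and we define $\Phi_j(G)=\iota_*p^*G\otimes\OO(j-1)$.
\end{enumerate}
In both cases, Orlov~\cite{Orlov} proved that $\mathbf{L}f^*$ and the functors $\Phi_j\colon D(Z)\to D(X)$ are fully faithful, and that there is a semiorthogonal decomposition
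\begin{equation}
\label{eqn:orlov}
D(X)=\big\langle \mathbf{L}f^*D(Y),\Phi_1D(Z),\dots,\Phi_{c-1}D(Z)\big\rangle.
\end{equation}
In case (B), this is the usual decomposition with the copies of $D(Z)$ moved to the right by the inverse Serre functor. Write $\mathcal{D}_j$ for the admissible subcategory generated by the components up to $\Phi_jD(Z)$, and set $F_j:=\Phi_j(T_Z)$.

\begin{lemma}
\label{lem:bound}
For $1\leq j\leq c-1$, consider the triangle $C\to F_j\to L_j$ with $C\in\mathcal{D}_{j-1}$ and $L_j\in\mathcal{D}_{j-1}^\perp$. Then $L_j\in D^{\leq -j}$ in case \textup{(P)}, and $L_j\in D^{\leq -j-1}$ in case \textup{(B)}.
\end{lemma}
\begin{proof}
Set $R_l:=\RR f_*(L_j\otimes\OO(-l))$ for $0\leq l\leq c-1$. Over a small open subset $U\subseteq Y$ there is a closed immersion of $f^{-1}(U)$ into $U\times\PP^{c-1}$ that is compatible with $\OO(1)$. By Beilinson's resolution of the diagonal~\cite{Beilinson}, the pushforward of $L_j$ to $U\times\PP^{c-1}$ is an iterated extension of the complexes
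\begin{equation}
\label{eqn:beilinson}
R_l|_U\boxtimes\Omega^l(l)[l],\qquad 0\leq l\leq c-1.
\end{equation}
It remains to compute $R_l$.

The object $L_j$ lies in $\mathcal{D}_j\cap\mathcal{D}_{j-1}^\perp$, so it receives no morphisms from any component of \eqref{eqn:orlov} except $\Phi_jD(Z)$. On morphisms from $\Phi_jD(Z)$, the map $F_j\to L_j$ induces an isomorphism. In case (P), adjunction gives $R_l=0$ for $l\neq j$ and $R_j\cong T_Y$. The bound follows from \eqref{eqn:beilinson}.

In case (B) we have $R_0=0$. For $l\geq 1$, the sequence $0\to\OO(l)\to\OO(l-1)\to\OO_E(l-1)\to 0$ gives a triangle
\[
G_l\longrightarrow R_{l-1}\longrightarrow R_l,\qquad G_l:=\RR f_*\RR\mathscr{H}om(\OO_E(l-1),L_j).
\]
For every $H\in D(Y)$, the object $\mathbf{L}f^*H\otimes^{\mathbf{L}}\OO_E(l-1)$ lies in $\Phi_lD(Z)$. Hence $G_l=0$ for $l\neq j$, and
\[
G_j\cong\RR f_*\RR\mathscr{H}om(\OO_E,\iota_*p^*T_Z).
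\]
The complex $\RR\mathscr{H}om(\OO_E,\iota_*p^*T_Z)$ has cohomology $p^*T_Z$ in degree zero and $p^*T_Z\otimes\OO(-1)$ in degree one. The latter has no derived direct image, so $G_j\cong T_Z$. Therefore $R_l=0$ for $l<j$ and $R_l\cong T_Z[1]$ for $l\geq j$. Again the bound follows from \eqref{eqn:beilinson}.
\end{proof}

\begin{proposition}
\label{prop:reduction}
Let $P_1$ be a partial tilting bundle that generates $\mathcal{D}_1$. There are partial tilting bundles $P_j=P_{j-1}\oplus V_j$ for $2\leq j\leq c-1$ such that $P_j$ generates $\mathcal{D}_j$ and $V_j$ is redundant over $P_{j-1}$. In particular, $P_{c-1}$ is a tilting bundle on $X$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:completion} to $P=P_{j-1}$, taking $S=F_j[-1]$ in case (P) and $S=F_j[-2]$ in case (B). This object generates $\Phi_jD(Z)$, and the hypotheses on morphisms hold by \eqref{eqn:orlov} and because $\Phi_j$ is fully faithful.

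The derived fibres of $F_j$ lie in degree $0$ in case (P). In case (B) they lie in degrees $-1$ and $0$, since $F_j$ is a vector bundle on a Cartier divisor. This gives condition \one. In both cases Lemma~\ref{lem:bound} gives $L\in D^{\leq 1-j}$, so condition \two\ holds for $j\geq 2$.
\end{proof}

\begin{remark}
To construct a tilting bundle on a blow-up it is enough to use the shift $F_j[-1]$ for every $j$, as in \cite{Bakhtary}. The further shift is what makes $V_j$ a subbundle of a bundle in $\add P_{j-1}$.
\end{remark}

\section{Fine moduli on projective bundles and blow-ups}
\label{sec:4}
We now construct the bundle $P_1$ and classify its semistable modules. We keep the notation of Section~\ref{sec:setup}.

\subsection{The first two components}
Let $W$ be a coherent sheaf on $Y$ with $\Ext^{>0}(T_Y,W)=0$. Since $T_Y$ is tilting, the derived evaluation map to $W$ is an isomorphism. Taking cohomology in degree zero gives
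\begin{equation}
\label{eqn:evaluation}
\Hom(T_Y,W)\otimes_{\End(T_Y)}T_Y\cong W.
\end{equation}
In particular, $W$ is a quotient of a bundle in $\add T_Y$. Set $T':=f^*T_Y$ and $B:=\End(T_Z)$.

In case (P), tensor $\mathscr{E}$ with a sufficiently ample line bundle so that $W:=\mathscr{E}\otimes T_Y$ satisfies $\Ext^{>0}(T_Y,W)=0$. Define $V:=F_1=T'\otimes\OO(1)$.

In case (B), regard $T_Z$ as a sheaf on $Y$, and tensor it with a sufficiently ample line bundle so that $\Ext^{>0}(T_Y,T_Z)=0$. Put $G:=\Hom(T_Y,T_Z)\otimes_\CC T_Y$. Evaluation defines $W$ and $V$ through the exact sequences
\begin{equation}
\label{eqn:kernels}
0\to W\to G\to T_Z\to 0
\qquad\text{and}\qquad
0\to V\to f^*G\to F_1\to 0.
\end{equation}
The map $\Hom(T_Y,G)\to\Hom(T_Y,T_Z)$ is surjective, so $\Ext^{>0}(T_Y,W)=0$. Let $I$ be the ideal sheaf of $Z$, and let $r$ be the rank of $T_Z$. Near any point of $Z$ there is a trivialisation of $G$ in which
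\begin{equation}
\label{eqn:local}
W=I^{\oplus r}\oplus\OO_Y^{\oplus s}
\qquad\text{and}\qquad
V=\OO(1)^{\oplus r}\oplus\OO_X^{\oplus s}.
\end{equation}

In both cases $V$ is a vector bundle with $\RR f_*V=W$. There is also an algebra homomorphism $B\to\End(V)$. In case (P) it comes from the factor $T_Y$. In case (B) it comes from the action of $B$ on the factor $\Hom(T_Y,T_Z)$ of $G$, which makes both sequences in \eqref{eqn:kernels} $B$-linear.

\begin{lemma}
\label{lem:firsttwo}
The bundle $P_1:=T'\oplus V$ is partial tilting and generates $\mathcal{D}_1$. Moreover, $V$ is a quotient of a bundle in $\add T'$.
\end{lemma}
\begin{proof}
Generation is clear from the definition of $V$. The map $f^*W\to V$ is surjective, by \eqref{eqn:local} in case (B), so the last statement follows from \eqref{eqn:evaluation}.

Let $i>0$. We have $\Ext^i(T',T')=0$ and $\Ext^i(T',V)=\Ext^i(T_Y,W)=0$. In case (P), the other two groups vanish by \eqref{eqn:orlov} and because $\Phi_1$ is fully faithful. In case (B), we use $\Ext^\bullet(F_1,T')=0$ and \eqref{eqn:kernels} to obtain $\Ext^i(V,T')\cong\Ext^i(f^*G,T')=0$ and
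\[
\Ext^i(V,V)\hookrightarrow\Ext^{i+1}(F_1,V)\cong\Ext^i(F_1,F_1)=0.\qedhere
\]
\end{proof}

Since $\End(T')=\End(T_Y)$ and $f$ is surjective, $(T',\theta_Y)$ is stable or complete exactly when $(T_Y,\theta_Y)$ is. Let $\theta_1$ be the weight for $P_1$ obtained from $\theta_Y$ by \eqref{eqn:weight}. In case (P) we set $\theta_Z=\theta_Y$.

\begin{proposition}
\label{prop:firsttwo}
If $(T_Y,\theta_Y)$ is complete and $(T_Z,\theta_Z)$ is stable, then $(P_1,\theta_1)$ is complete.
\end{proposition}
\begin{proof}
The pair is stable by Lemmas~\ref{lem:induced} and~\ref{lem:firsttwo}. Write $A=\End(P_1)$, let $M=J_x/K$ be a semistable module as in Lemma~\ref{lem:induced}\two, and set $y=f(x)$. We show that $M\cong P_1|_{x'}$ for some $x'\in f^{-1}(y)$.

\smallskip

\textsc{Step 1:} \emph{The induced module.} By adjunction, $Ae=\Hom(T_Y,T_Y\oplus W)$. Restricting \eqref{eqn:evaluation} to $y$ gives
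\[
J_x\cong (f_*P_1)|_y=T_Y|_y\oplus W|_y,
\]
where $A$ acts through $f_*$. This module depends only on $y$. For every $x'\in f^{-1}(y)$, the submodule $K_{x'}$ is the kernel of the evaluation map $W|_y\to V|_{x'}$. Since $eK=0$, we also have $K\subseteq W|_y$. If $y\notin Z$ then $K_x=0$, so $K=0$ and $M\cong P_1|_x$. Assume from now on that $y\in Z$.

\smallskip

\textsc{Step 2:} \emph{The submodules killed by $e$.} Define a vector space of dimension $c$ by $N:=\mathscr{E}|_y$ in case (P) and $N:=I|_y$ in case (B). Sending $x'$ to
\[
H_{x'}:=\ker\big(N\to\OO(1)|_{x'}\big)
\]
is a bijection from $f^{-1}(y)$ to the set of hyperplanes in $N$. We claim that $W|_y$ has a $B$-submodule $N\otimes T_Z|_y$ that contains $K$, and in which $K_{x'}=H_{x'}\otimes T_Z|_y$.

In case (P) we take $W|_y$ itself. In case (B), the components of $V\to f^*G$ belong to $eA$, so they annihilate $K$. Thus $K$ lies in
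\[
\ker\big(W|_y\to G|_y\big)=\Tor_1^{\OO_Y}\big(T_Z,\CC(y)\big)\cong N\otimes T_Z|_y.
\]
The last isomorphism is natural in the locally free $\OO_Z$-module $T_Z$, so it is $B$-linear. In the trivialisation \eqref{eqn:local} this kernel is the summand $N^{\oplus r}$ of $W|_y$, and $K_{x'}=H_{x'}^{\oplus r}$. This proves the claim.

\smallskip

\textsc{Step 3:} \emph{Stability on the centre.} The homomorphism $B\to\End(V)=(1-e)A(1-e)$ makes $M'\mapsto(1-e)M'$ an exact functor from $A$-modules to $B$-modules. Hence $K$ is a $B$-submodule of $N\otimes T_Z|_y$ with the same dimension vector as $H_x\otimes T_Z|_y$. In particular $\theta_Z(K)=0$, so $K$ is a subobject of $N\otimes T_Z|_y$ in the abelian category of $\theta_Z$-semistable modules.

The module $T_Z|_y$ is simple in this category, with endomorphism algebra $\CC$. It follows that $K=H\otimes T_Z|_y$ for a subspace $H\subseteq N$, which is a hyperplane by a dimension count. Thus $K=K_{x'}$ for some $x'\in f^{-1}(y)$, and $M\cong P_1|_{x'}$.
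\end{proof}

\subsection{The main result}
\label{sec:proof1}
We record a slightly more precise form of Theorem~\ref{thm:1}.

\begin{theorem}
\label{thm:main}
In cases \textup{(P)} and \textup{(B)}, suppose that $(T_Y,\theta_Y)$ and $(T_Z,\theta_Z)$ are stable. Then there is a stable pair $(T,\theta)$ on $X$ in which $T$ is a tilting bundle with summand $f^*T_Y$. If $(T_Y,\theta_Y)$ is complete, then so is $(T,\theta)$. If $\theta_Y$ is special, then $\theta$ can be taken to be special.
\end{theorem}
\begin{proof}
The pair $(P_1,\theta_1)$ is stable by Lemmas~\ref{lem:induced} and~\ref{lem:firsttwo}. By Proposition~\ref{prop:firsttwo}, it is complete if $(T_Y,\theta_Y)$ is. Proposition~\ref{prop:reduction} extends $P_1$ to a tilting bundle $T$ by successively adding redundant summands. Each addition preserves both properties by Proposition~\ref{prop:redundant}. For the last statement, apply Remark~\ref{rem:special}(2) at every stage.
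\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
There is nothing to prove if $f$ is an isomorphism. Otherwise, combine Theorem~\ref{thm:main} with Proposition~\ref{prop:fine}.
\end{proof}

\subsection{Iterating the construction}
Define the class of \emph{towers} to be the smallest class of varieties that contains the point and is closed under two operations: projectivising a vector bundle, and blowing up a smooth centre that is isomorphic to a tower. A product $X\times X'$ of towers is a tower, by induction on the construction of $X'$. Theorem~\ref{thm:1} has the following immediate consequence.

\begin{corollary}
\label{cor:towers}
Every tower is reconstructible.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
\one\ A smooth projective rational surface is obtained from $\PP^2$ or a Hirzebruch surface by blowing up points, so it is a tower.

\two\ Keel~\cite{Keel} obtains $\overline{M}_{0,n+1}$ from $\overline{M}_{0,n}\times\PP^1$ by successive blow-ups along smooth centres. Each connected component of a centre is isomorphic to a boundary divisor $\overline{M}_{0,a}\times\overline{M}_{0,b}$ of $\overline{M}_{0,n}$, where $a,b<n$. By induction, $\overline{M}_{0,n}$ is a tower.

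\three\ The maximal model of De Concini--Procesi~\cite{DCP95} is obtained by blowing up the strict transforms of all nonempty intersections of the subspaces, in order of increasing dimension. The centre attached to an intersection $\Lambda$ is the maximal model of the arrangement of intersections properly contained in $\Lambda$. By induction on $n$, the model is a tower.

\four\ For a vector bundle $\mathscr{S}$ of rank $m$, let $\mathrm{CQ}(\mathscr{S})$ be the associated bundle of complete quadrics. It is obtained from the bundle of lines in $\Sym^2\mathscr{S}$ by blowing up the strict transforms of the loci of rank at most $k$, for $k=1,\dots,m-1$. The $k$th centre is $\mathrm{CQ}(\mathscr{S}')$, where $\mathscr{S}'$ is the tautological subbundle on $\Gr(k,\mathscr{S})$; see Vainsencher~\cite{Vainsencher}.

Suppose that $\mathscr{S}$ is the smallest tautological subbundle on a partial flag variety of type~A. Then so is $\mathscr{S}'$. Such a flag variety has a globally generated tilting bundle with summand $\OO$ \cite{Craw,Kapranov}. By induction on $m$, Theorem~\ref{thm:main} shows that $\mathrm{CQ}(\mathscr{S})$ carries a tilting bundle that is stable for the special weight. The space of complete quadrics in $\PP^n$ is obtained from a projective space by blowing up centres of this form, so Theorem~\ref{thm:1} applies at each step.

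\five\ Every complete toric variety of dimension $n$ is dominated by a variety obtained from $\PP^n$ by successively blowing up orbit closures \cite{DCP85}. After such a blow-up, each orbit closure is an earlier orbit closure, a blow-up of an earlier one along another, or a projective bundle over an earlier one. By induction, all orbit closures are towers, including the variety itself.
\end{proof}

\begin{remark}
Suppose that $(T,\theta)$ reconstructs $X$. The central charge $\theta+\sqrt{-1}\cdot\mathrm{length}$ on $A$-modules defines a Bridgeland stability condition on $D(X)$ whose heart has finite length. The semistable objects in this heart with the class of a point are exactly the skyscraper sheaves, and they are all stable. Thus each variety in Theorems~\ref{thm:2} and~\ref{thm:3}\one\ carries a stability condition that is both algebraic and geometric.
\end{remark}

\section{Reconstructing Fano threefolds from a tilting bundle}
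\label{sec:5}
The classification of Fano threefolds reduces Theorem~\ref{thm:3} to the case of Picard number one. There we need only study a bound quiver with three vertices.

\subsection{Reduction to three vertices}

\begin{lemma}
\label{lem:triple}
Let $(\OO_X,E_1,E_2,E_3)$ be a full exceptional collection of vector bundles on a smooth projective threefold. Assume that $P=\OO_X\oplus E_1\oplus E_2$ is partial tilting and globally generated. Suppose that the following holds.
\begin{enumerate}
\item[$(*)$] Let $H_i\subset H^0(E_i)$ be subspaces of codimension $\operatorname{rank}E_i$ for $i=1,2$, such that every morphism $E_1\to E_2$ sends $H_1$ into $H_2$. Then there is a point $x\in X$ with $H_i=\ker\big(H^0(E_i)\to E_i|_x\big)$ for $i=1,2$.
\end{enumerate}
Then $X$ is reconstructible.
\end{lemma}
\begin{proof}
By Remark~\ref{rem:special}(1), a $\vartheta$-semistable module with the dimension vector of a fibre of $P$ is the quotient of $H^0(P)$ by a submodule $0\oplus H_1\oplus H_2$ as in $(*)$. Hence $(P,\vartheta)$ is complete.

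The left mutation of $E_3$ through the other three bundles is its image $E_3\otimes\omega_X[3]$ under the Serre functor \cite{Bondal}. Lemma~\ref{lem:completion} therefore applies to $S=E_3[-1]$, for which $L=E_3\otimes\omega_X[2]$. It extends $P$ to a tilting bundle by a redundant summand. Now apply Proposition~\ref{prop:redundant}, Remark~\ref{rem:special}(2) and Proposition~\ref{prop:fine}.
\end{proof}

\subsection{The quadric and the quintic del Pezzo threefold}

\begin{proposition}
\label{prop:QV5}
The smooth quadric threefold and the quintic del Pezzo threefold $V_5$ are reconstructible.
\end{proposition}
\begin{proof}
Let $R$ be a vector space of dimension five.

Consider first the quadric $X\subset\PP(R)$ with equation $q\in\Sym^2R$. By Kapranov~\cite{Kapranov}, the strong exceptional triple $(\OO,\OO(1),\OO(2))$ is completed to a full collection by a twist of the spinor bundle. Let $H_1\subset R$ and $H_2\subset\Sym^2R/\CC q$ be hyperplanes as in $(*)$. The preimage of $H_2$ in $\Sym^2R$ contains the hyperplane $H_1\cdot R$, so the two coincide. Thus $q\in H_1\cdot R$. The point of $\PP(R)$ defined by $H_1$ therefore lies on $X$, and it satisfies $(*)$.

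The threefold $V_5$ is the locus in $\Gr(2,R^*)$ on which a three-dimensional space $N\subset\Lambda^2R$ vanishes. Let $U$ be the tautological subbundle. The collection $(\OO,U^\vee,\OO(1),U^\vee(1))$ is full and strong, with $H^0(U^\vee)=R$ and $H^0(\OO(1))=\Lambda^2R/N$; see \cite{OrlovV5,KuznetsovHyperplane}. Exterior multiplication by an element of $R$ is a morphism $U^\vee\to\OO(1)$.

Let $H_1,H_2$ be as in $(*)$. The subspace $H_1\wedge R$ is the kernel of $\Lambda^2R\to\Lambda^2(R/H_1)$, so it is a hyperplane. As before it equals the preimage of $H_2$, and hence it contains $N$. The plane $H_1^\perp\subset R^*$ is therefore a point of $V_5$, and it satisfies $(*)$.
\end{proof}

\subsection{Threefolds of genus twelve}
Let $X$ be a Fano threefold of type $V_{22}$, so $\Pic(X)$ is generated by $-K_X$. By Mukai~\cite{Mukai}, there are a vector space $R$ of dimension seven and a three-dimensional space $N\subset\Lambda^2R^*$ such that
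\[
X=\big\{H\in\Gr(3,R) : \sigma|_H=0\text{ for all }\sigma\in N\big\}.
\]
Let $U$ and $Q$ be the tautological subbundle and quotient bundle, so $\det U^\vee=-K_X$. Kuznetsov~\cite{KuznetsovV22} constructed a full strong exceptional collection, see also Faenzi~\cite{Faenzi}. Its dual has the form $(\OO,Q,U^\vee,E_3)$, where $E_3$ is a bundle of rank two, $H^0(Q)=R$ and $H^0(U^\vee)=R^*$.

The next fact is well known, and we include a proof.

\begin{lemma}
\label{lem:rank}
Every nonzero $\sigma\in N$ has rank six.
\end{lemma}
\begin{proof}
Suppose that $\sigma$ has rank two or four, and let $R_0$ be its kernel. For $x\in X$, the image of $U|_x$ in $R/R_0$ is isotropic. It is therefore a proper subspace of dimension at most two, and $U|_x\cap R_0\neq 0$.

The kernel and the image of $U\to(R/R_0)\otimes\OO$ are subsheaves of trivial bundles. Their first Chern classes are nonnegative multiples of $K_X$ with sum $K_X$, so one of them is zero. A subsheaf of a trivial bundle with $c_1=0$ agrees generically with a constant subspace. Hence either a nonzero vector lies in every $U|_x$, or a hyperplane contains every $U|_x$. This contradicts $H^0(Q)=R$ or $H^0(U^\vee)=R^*$.
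\end{proof}

\begin{lemma}
\label{lem:isotropic}
Let $H,H'\subset R$ be three-dimensional subspaces with $\sigma(H,H')=0$ for all $\sigma\in N$. Then $H=H'$.
\end{lemma}
\begin{proof}
We exclude the values $2$, $1$ and $0$ of $\dim(H\cap H')$ in turn.

If $\dim(H\cap H')=2$, then every form in $N$ vanishes on the four-dimensional space $H+H'$. Thus $X$ contains $\Gr(3,H+H')\cong\PP^3$, which is absurd.

If $\ell=H\cap H'$ is a line, then the restrictions of the forms to $H+H'$ lie in the two-dimensional space $\Lambda^2(H/\ell)^*\oplus\Lambda^2(H'/\ell)^*$. Some nonzero $\sigma\in N$ therefore vanishes on a subspace of dimension five. Its rank is at most four, contrary to Lemma~\ref{lem:rank}.

Finally, suppose that $H\cap H'=0$. Choose a decomposition $R=H\oplus H'\oplus\CC$, and let $t$ be the last coordinate. Each $\sigma\in N$ can be written as
\[
\sigma=\beta+\beta'+(\lambda+\lambda')\wedge t,
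\]
where $\beta\in\Lambda^2H^*$, $\lambda\in H^*$, $\beta'\in\Lambda^2H'^*$ and $\lambda'\in H'^*$ depend linearly on $\sigma$. Since $\beta^2=\beta'^2=0$, we have
\[
\sigma^3=6\,\beta\wedge\beta'\wedge(\lambda+\lambda')\wedge t.
\]
The expressions $\beta\wedge\lambda\in\Lambda^3H^*$ and $\beta'\wedge\lambda'\in\Lambda^3H'^*$ are two quadratic forms on $N\cong\CC^3$. They have a common zero $\sigma\neq 0$. For this form $\sigma^3=0$, again contrary to Lemma~\ref{lem:rank}.
\end{proof}

\begin{proposition}
\label{prop:V22}
Every smooth Fano threefold of type $V_{22}$ is reconstructible.
\end{proposition}
\begin{proof}
Each $\sigma\in N$ defines a map $R\to R^*$ that sends $U|_x$ into $(U|_x)^\perp$ for all $x$. It therefore induces a morphism $Q\to U^\vee$ that acts on global sections as $\sigma$.

Let $H_1\subset R$ and $H_2\subset R^*$ be as in $(*)$. They have dimensions three and four, and $\sigma(H_1,H_2^\perp)=0$ for all $\sigma\in N$. Lemma~\ref{lem:isotropic} gives $H_1=H_2^\perp$. Thus $H_1=U|_x$ for a point $x\in X$, and $H_2=(U|_x)^\perp$. These are the kernels of evaluation at $x$, so Lemma~\ref{lem:triple} applies.
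\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By definition, \one\ implies \two. A variety with a tilting bundle has $h^{p,q}=0$ for $p\neq q$ by Buchweitz--Hille~\cite{BuchweitzHille}, so \two\ implies \three.

Suppose that $b_3(X)=0$. We use the classification in the same way as Ciolli~\cite{Ciolli} and Bakhtary~\cite{Bakhtary}, arguing by induction on the Picard number. If the Picard number is one, then $X$ is $\PP^3$, the quadric, $V_5$ or a threefold of type $V_{22}$ \cite{IskovskikhProkhorov}. These are covered by Corollary~\ref{cor:towers} and Propositions~\ref{prop:QV5} and~\ref{prop:V22}.

If $X$ is the blow-up of a smooth Fano threefold $Y$ along a smooth curve of genus $g$, then $b_3(X)=b_3(Y)+2g$. Hence $b_3(Y)=0$ and the centre is $\PP^1$, so Theorem~\ref{thm:1} applies.

In the remaining case, $X$ is a primitive Fano threefold of Picard number at least two. In the list of Mori--Mukai~\cite{MoriMukai}, those with $b_3=0$ are the families 2-24, 2-32, 2-34, 2-35, 2-36, 3-27 and 3-31. Each is the projectivisation of a rank two bundle on $\PP^2$ or $\PP^1\times\PP^1$, so it is a tower.
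\end{proof}

\end{document}
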